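# Vacuum polarization by colliding plane waves: the rate of divergence at the Killing–Cauchy horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a massless scalar field, initially in the vacuum, on a family of colliding plane wave spacetimes with a Killing–Cauchy horizon. The family includes the solution that is locally isometric to the Schwarzschild interior and the Bell–Szekeres solution. Approximate calculations in these two cases gave a positive energy density growing as $\tau^{-4}$, where $\tau$ is the proper time to the horizon. Without approximating the state or the metric, we prove that there is no such term. The stress-energy tensor nevertheless diverges along the whole horizon for every curvature coupling, and the rate is $\tau^{-2}$ up to logarithms. The leading transverse pressures are obtained in closed form. When one transverse direction is periodic, as in the original calculation, so is the leading energy density for every nonminimal coupling. For conformal coupling it is negative.

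## 1. Introduction

A gravitational plane wave focuses the light rays that cross it [1], but it does not polarize the vacuum [2]. When two such waves collide, their mutual focusing usually ends in a curvature singularity. Some exceptional solutions form a regular Killing–Cauchy horizon instead [3], and these horizons are unstable under generic classical perturbations [4]. Since vacuum fluctuations cannot be tuned away, it is natural to ask whether they alone make the horizon singular.

Dorca and Verdaguer [5], building on their study of particle creation [6], addressed this question for the collision whose interaction region is locally Schwarzschild. With one transverse coordinate periodic, they found a stress-energy tensor growing as $\tau^{-4}$ and obeying the weak energy condition, for both minimal and conformal coupling. Their calculation replaces the incoming modes by WKB modes of the interaction region, using an argument adapted to the edges of the horizon. Dorca later obtained the same behaviour at the centre of the collision [7] and in the Bell–Szekeres spacetime [8] by modifying the geometry. We know of no later calculation of this tensor. Related work treats the singular Khan–Penrose collision [9] and the wave functional near the horizon [10].

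At the Cauchy horizons of black holes a milder divergence, corresponding to $\tau^{-2}$, has since been found [11, 12]. A general argument for such mildness, based on an assumed construction of the states, is given in [13]. These results do not cover colliding waves. Here the metric has kinks at the wave fronts, so even the usual theorem on the preservation of the Hadamard form [14] is unavailable.

In this paper we derive the asymptotics in the exact "in" vacuum. For the spacetime of [5], in which $\tau\simeq2M\cos\xi$ and $\eta$ labels position along the horizon, the energy density and two of the pressures are

$$
\rho\simeq-\frac{\zeta\,\ln\ln\sec\xi}{32\pi^4M^4\cos^2\eta\,\cos^2\xi},\qquad
p_\eta\simeq p_y\simeq\frac{1-4\zeta}{128\pi^4M^4\cos^2\eta\,\cos^2\xi\,\ln\sec\xi}.
\tag{1}
$$

Here $\zeta$ is the curvature coupling. The first formula holds for $\zeta\ne0$ and the second for $\zeta\neq1/4$. Thus the divergence predicted in [5] does occur, but with a different rate, a different tensor structure and, for conformal coupling, the opposite sign. The full result, which also covers infinite wave fronts, is the theorem of section 8.

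We borrow from [11] the idea of subtracting a two-point function that is regular at the horizon, and from [15] the use of wave front sets. Two further steps make the problem tractable. Frequency mixing at short wavelengths is shown to come only from the plane where the waves meet. The subtracted function is then written as an average over boosts, from which its growth can be read off.

Sections 2 and 3 describe the geometry and the state. Section 4 collects properties of null rays, and section 5 analyses the two-point function at high frequency and large separation. The subtraction is set up in section 6 and estimated in section 7. Section 8 gives the stress-energy tensor and section 9 discusses the result. Three calculations are placed in appendices.

## 2. The spacetime and its horizon

We measure lengths in units of the focusing scale $M$. Let $u_+=\max(u,0)$, $\xi=u_++v_+$ and $\eta=v_+-u_+$. The metric is

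$$
ds^2=r^2\left(4\,du\,dv-\cos^2\eta\,dy^2\right)-\frac{\cos^2\xi}{r^2}\,dx^2,\qquad r=1+q\sin\xi,\quad 0\le q\le1 .
\tag{2}
$$

The case $q=1$ is the spacetime of [5], and $q=0$ is the Bell–Szekeres solution. The scalar curvature vanishes for every $q$. We write $n=1$ if $y$ has period $2\pi$, as in [5], and $n=2$ if $y$ ranges over the real line.

The interaction region I is $u,v>0$, $\xi<\pi/2$. Its past boundary consists of the *fronts* $v=0$ and $u=0$, which meet at the *collision plane* $\mathcal C=\{u=v=0\}$. For $q>0$ region I is locally Reissner–Nordström, with latitude $\eta$ and longitude $y$. Its metric extends analytically across the fronts, and we use that extension when solving equations backwards from I.

To describe the horizon $\xi=\pi/2$, set $\kappa=(1+q)^{-2}$ and define

$$
\frac{dL}{d\xi}=\frac{\kappa r^2}{\cos\xi},\qquad L=\ln\sec\xi+O(\cos^2\xi),\qquad
\tau=\frac{\cos\xi}{\kappa r}=(1+q)e^{-L}\left[1+O(e^{-2L})\right].
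$$

With $U=-e^{-L-\kappa x}$ and $V=-e^{-L+\kappa x}$,

$$
ds^2=\tau^2(dL^2-\kappa^2dx^2)-r^2d\Omega^2=\tau^2e^{2L}\,dU\,dV-r^2d\Omega^2 .
\tag{3}
$$

Both $\tau^2e^{2L}$ and $r$ are positive analytic functions of $UV$ near the horizon $UV=0$. Translations in $x$ act as the boosts $b_a(U,V)=(e^{-a}U,e^aV)$. We shall use the boost invariant vector fields

$$
\partial_+=-U\partial_U,\qquad \partial_-=-V\partial_V,
$$

for which $\partial_L=\partial_++\partial_-$ and $\partial_x=\kappa(\partial_+-\partial_-)$.

All limits are taken with $\eta$ in a compact subset of $(-\pi/2,\pi/2)$. The end points are the folding singularities, which are not regular points of the horizon.

## 3. The "in" modes and their two-point function

Write $\alpha=\cos\xi\cos\eta$, $\mathbf x=(x,y)$ and $\phi=\alpha^{-1/2}\chi(u,v)e^{ik\cdot\mathbf x}$. For any coupling, the field equation $\Box\phi=0$ becomes

$$
\chi_{,uv}+Q\chi=0,\qquad Q=\frac{k_1^2r^4+\frac14}{\cos^2\xi}+\frac{k_2^2-\frac14}{\cos^2\eta}.
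\tag{4}
$$

Define $F(z)=z$ for $z\le 0$, and for $z\ge0$ put

$$
F(z)=\frac{k_1^2f(z)+k_2^2\tan z}{|k|^2},\qquad f(z)=\int_0^z\frac{(1+q\sin z')^4}{\cos^2z'}\,dz' .
$$

Outside region I the "in" modes $\phi_{k\theta}$ have $\chi=E^*$, as in [5, 6], where

$$
E=e^{i\lambda F(u)+i\mu F(v)},\qquad \lambda=|k|e^{\theta},\quad\mu=|k|e^{-\theta},\quad\theta\in\mathbb R .
$$

Inside I they are the solutions of (4) with these values on the fronts. For test functions supported in I, the Wightman function is

$$
W(j,\tilde j)=\langle K(j^*),K(\tilde j)\rangle,\qquad K(j)(k,\theta)=\int j\,\phi^*_{k\theta}\,d{\rm vol}.
\tag{5}
$$

The scalar product is that of $L^2(d^2k\,d\theta/16\pi^3)$. For $n=1$ the integral over $k_2$ is a sum over the integers.

The modes in I are not known explicitly, so we propagate the test function backwards. Let $\psi_j$ be the advanced solution of $\Box\psi_j=j$. Its support in the closure of I is compact. Put

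$$
g=\int2\alpha^{1/2}\psi_j\,e^{-ik\cdot\mathbf x}d^2\mathbf x,\qquad g_0=g(0,0),\quad g_1(z)=g(z,0),\quad g_2(z)=g(0,z).
$$

Then $K(j)=\iint_{u,v>0}\chi^*(\partial_u\partial_v+Q)g\,du\,dv$, and integration by parts gives

$$
K(j)=-g_0-\int_0^\infty e^{i\lambda F(z)}\dot g_1\,dz-\int_0^\infty e^{i\mu F(z)}\dot g_2\,dz ,
\tag{6}
$$

where a dot is $\partial_z$. Only the values of the mode on the fronts appear. The function $E$ has the same values there, and it solves (4) with $Q$ replaced by $Q_0=|k|^2F'(u)F'(v)$. Reversing the integration by parts therefore gives a second exact formula,

$$
K(j)=\iint_{u,v>0}E\left[(\partial_u\partial_v+Q)g+(Q_0-Q)g\right]du\,dv .
\tag{7}
$$

The first term in the bracket is a smooth multiple of the transverse Fourier transform of $j$. Since $Q_0=Q$ on both fronts,

$$
Q_0-Q=uv\,Q_1(u,v;k),
\tag{8}
$$

where $Q_1$ is smooth for $k\ne0$ and is a sum of terms homogeneous in $k$ of degrees 2 and 0.

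Formula (6) also lets us perform the $\theta$ integral in (5). As $\Theta\to\infty$,

$$
\int_{-\Theta}^{\Theta}\cos(\lambda s)\,d\theta=\Theta-\ln(|k||s|)-\gamma_E+o(1),\qquad
\int_{-\Theta}^{\Theta}e^{i(\lambda s-\mu s')}d\theta\to2K_0\big(2|k|\sqrt{ss'}\big),
$$

where $\gamma_E$ is Euler's constant and $s,s'>0$ in the second integral. The terms in $\Theta$ cancel because $\int\dot g_i\,dz=-g_0$. The same identity absorbs the terms containing $g_0$ into double integrals. The symmetric part of $W$ is then

$$
W_s(j,\tilde j)=\frac1{16\pi^3}\int d^2k\sum_{i,l=1}^2\iint\dot g_i(z;-k)\,C_{il}(z,z';k)\,\dot{\tilde g}_l(z';k)\,dz\,dz',
\tag{9}
$$

$$
C_{11}=C_{22}=-\ln\big(|k|\,|F(z)-F(z')|\big)-\gamma_E,\qquad C_{12}=C_{21}=\Psi\big(|k|^2F(z)F(z')\big),
$$

with $\Psi(s)=2K_0(2\sqrt s)+\ln s+2\gamma_E$. The antisymmetric part of $W$ is fixed by the commutator.

## 4. Null rays

A covector $P=(P_u,P_v,k)$ is null when

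$$
P_uP_v=k_1^2r^4\sec^2\xi+k_2^2\sec^2\eta .
$$

Let $N^\pm$ be the null covectors with $\pm P_\xi>0$. Let $\Gamma$ be the set of null covectors over I whose rays, followed to the past, meet $\mathcal C$. We need three facts.

**(a)** *A ray through I has $P_u\neq0$ where it meets $v=0$, and $P_v\ne0$ where it meets $u=0$. In particular $k\ne0$ on $\Gamma$.*

Indeed, $P_u=0$ forces $k=0$, and then $v$ is constant along the ray. The other case is the same.

**(b)** *Two rays that leave one point of $\mathcal C$ with covectors in $N^+$ and opposite $k\neq0$ do not meet again, either in I or on the horizon.*

Each ray projects to a great circle arc on the unit sphere. The arc starts at the equator and has length at most $\Delta\xi\le\pi/2$, so $|\Delta y|\le\pi/2$. If $k_2\ne0$, then $y$ increases on one ray and decreases on the other, and the rays stay apart even when $y$ is periodic. If $k_2=0$, they separate monotonically in $x$ inside I. They then reach different branches of the horizon, because $k_1=\kappa(VP_V-UP_U)$ is nonpositive on $U=0$ and nonnegative on $V=0$.

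**(c)** *Null geodesics have no conjugate points in $0\le\xi\le\pi/2$.*

This property is conformally invariant. After division by $r^2$, the metric is the product of the unit sphere and the two-dimensional metric $d\xi^2-r^{-4}\cos^2\xi\,dx^2$. For a ray with no angular motion the transverse Jacobi equation has no curvature term. For any other ray it splits into the Jacobi equations of a great circle and of a timelike geodesic of the two-dimensional factor. The arc is shorter than $\pi$, so it has no conjugate points. Along the timelike geodesic, the normal component of the spacelike Killing field $\partial_x$ is a Jacobi field with no zero for $\xi<\pi/2$. Sturm's separation theorem excludes conjugate points there too.

## 5. High frequencies and large separations

We write WF for the wave front set, with the convention that $e^{iP\cdot p}$ oscillates in the direction $P$. By propagation of singularities [16], ${\rm WF}(\psi_j)$ lies in the union of ${\rm WF}(j)$ and the null rays running from it to the past. A family of distributions will be called *bounded* if it has a common compact support, is bounded in some Sobolev space, and is uniformly smooth outside a fixed closed cone of covectors.

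Suppose ${\rm WF}(j)\subset\{P_\xi>0\}$. Then $K(j)$ measures frequency mixing, and the phase in (7) is never stationary. Appendix A shows that, for every $N$,

$$
K(j)(k,\theta)=e^{-2|\theta|}\,\widehat{(S_\theta\psi_j)|_{\mathcal C}}\,(k)+O\!\left(\langle k\rangle^{-N}\langle\lambda\rangle^{-1}\langle\mu\rangle^{-1}\right),
\tag{10}
$$

uniformly on bounded families. Here $\langle s\rangle=(1+|s|^2)^{1/2}$, the hat is the transverse Fourier transform, and the $S_\theta$ are pseudodifferential operators of order $-2$, uniformly in $\theta$. The remainder is square integrable with any polynomial weight in $k$, since $\int\langle\lambda\rangle^{-2}\langle\mu\rangle^{-2}d\theta=O(1+|\ln|k||)$.

Apply (10) to $j=|P|^Nh\,e^{iP\cdot p}$, with the cutoff $h$ and the direction of $P$ localized near an element of $N^+\setminus\Gamma$. Then $\psi_j$ is uniformly smooth near $\mathcal C$, so $\|K(he^{iP\cdot p})\|$ decreases faster than any power of $|P|$. By (6), this norm grows at most polynomially in all other directions. The Cauchy–Schwarz inequality in (5) gives

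$$
(\gamma,\gamma')\in{\rm WF}(W)\quad\Longrightarrow\quad\gamma\notin N^+\setminus\Gamma,\qquad\gamma'\notin N^-\setminus\Gamma .
\tag{11}
$$

Next we transform the kernels in (9) to position space, $\check C_{il}=\int e^{ik\cdot\mathbf X}C_{il}\,d^2k$, with $\mathbf X=(X,Y)\ne0$. Let $\bar f$ and $\bar t$ be the divided differences of $f$ and $\tan$ between $z$ and $z'$. Both are smooth and positive. Up to terms independent of $k$, we have $C_{11}=\ln|k|-\ln(\bar fk_1^2+\bar tk_2^2)$. The transform of $\ln|k|$ is $-2\pi/|\mathbf X|^2$, so

$$
\check C_{11}=\frac{4\pi(\bar f\,\bar t\,)^{1/2}}{\bar tX^2+\bar fY^2}-\frac{2\pi}{X^2+Y^2}.
\tag{12}
$$

The function $\Psi$ is $O(s\ln s)$ at zero and $O(\ln s)$ at infinity, and it satisfies $|(s\partial_s)^m\Psi|\le c_ms^{1/2}$ for all $m\geq0$. Hence $C_{12}=O(|k|)$, and each $k$ derivative lowers this bound by one power of $|k|$. A dyadic decomposition in $k$ gives

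$$
\check C_{12}=O(|\mathbf X|^{-3}).
\tag{13}
$$

This bound is preserved by $z\partial_z$ and $z'\partial_{z'}$, and it gains a power under each $\mathbf X$ derivative. For $n=1$ we sum over the images $Y+2\pi m$. The sums of (12) and (13) are $\pi/|X|+O(X^{-2})$ and $O(X^{-2})$.

By (a), $\psi_j$ can be restricted to the fronts even when $j$ is a distribution. Near $z=0$ the restriction is a smooth function of $z$ with values in distributions of $\mathbf x$, because $k\ne0$ on its wave front set there. Such data can therefore be paired with (12) and (13) whenever their transverse supports are disjoint. This has two consequences.

First,

$$
(\gamma,\gamma')\in{\rm WF}(W_s)\cap(\Gamma\times\Gamma)\quad\Longrightarrow\quad\text{the two rays meet $\mathcal C$ at the same point.}
\tag{14}
$$

To see this, take bounded families $j,\tilde j$ localized near rays that meet $\mathcal C$ at different points. Their data are smooth in $z$, and each splits into a smooth part and a part supported transversally near its own point. The two singular parts have a bounded pairing by (12) and (13). Any term of (9) containing a smooth part converges rapidly in $k$. So $W_s(j,\tilde j)$ is bounded on all such families, which proves (14).

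Second, take $j=\delta_p$ and $\tilde j=\delta_{p'}$, or their derivatives. Their data lie within a bounded transverse distance of $p$ and $p'$. Thus $W$ is smooth for large $|x-x'|$, and

$$
W(p,p')=\frac{W_\infty(\xi,\eta;\xi',\eta')}{|x-x'|^n}+O(|x-x'|^{-n-1}).
\tag{15}
$$

This holds with all derivatives, locally uniformly in the other coordinates. The coefficient $W_\infty$ solves the wave equation in both arguments. It involves only the data at $k=0$:

$$
W_\infty=\frac{g_0\tilde g_0}{8\pi^2}\quad(n=1),\qquad
W_\infty=\frac1{8\pi^2}\sum_{i=1}^2\iint\dot g_i(z)\Big[2\sqrt{\bar f/\bar t}-1\Big]\dot{\tilde g}_i(z')\,dz\,dz'\quad(n=2).
\tag{16}
$$

At $k=0$ equation (4) can be solved exactly. Appendix B uses this to show that

$$
\lim_{L\to\infty}\frac{W_\infty(p,p)}{L^2}=\frac{2^{\,n-2}\,b(\eta)}{\pi^4\cos^2\eta}.
\tag{17}
$$

Here $b=1$ if $n=1$ or $q=0$. Otherwise $b$ is the explicit integral (B.2), and Appendix C proves that $b\ge1$.

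## 6. Point splitting relative to a regular solution

Point splitting subtracts the Hadamard parametrix from $W$, differentiates, takes the coincidence limit and adds local curvature terms [17]. We use the following properties of the parametrix [15, 18]. In an analytic metric its coefficients are analytic and symmetric near the diagonal. In Lorentzian signature its antisymmetric part is that of any Wightman function. Its wave front set consists of pairs $(\gamma,\gamma')\in N^-\times N^+$ with $\gamma$ and $-\gamma'$ on the same ray.

Fix a point of the bifurcation surface $U=V=0$. Following Hartle and Hawking [19], consider the Riemannian section $U=-V^*$ of (3), restricted to a small disc times the sphere. Its Dirichlet Green function is invariant under rotations of both factors. Near the diagonal it equals the parametrix plus a symmetric function $w$. Since $(\Delta+\Delta')w$ is analytic, elliptic regularity makes $w$ jointly analytic. Continue $w$ to real $U,V$ and add it to the Lorentzian parametrix. The result $H$ solves the wave equation in both arguments, has the Hadamard form across the horizon, and is invariant under boosts and rotations. We do not need it to be positive.

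The function $H$ is defined when $|U|,|V|,|U'|,|V'|<\sqrt\epsilon$ and both angular positions lie in a small disc $\mathcal O$. From now on we work over $\mathcal O$, in the wedge $U,V\le0$, $UV<\epsilon/8$. Any pair of points there with $UV'+U'V\le\epsilon/2$ can be boosted into the domain of $H$, so $H$ extends to all such pairs. Choose a smooth cutoff $h_1$ equal to 1 on $[0,\epsilon/4]$ and to 0 beyond $\epsilon/2$, and set

$$
D=W-h_1(UV'+U'V)\,H .
\tag{18}
$$

Causally related points have $UV'+U'V\le UV+U'V'<\epsilon/4$, so the cutoff acts only at spacelike separation. Therefore $D$ is symmetric. Moreover $\Box D$ and $\Box'D$ are smooth up to the horizon, with support in $\epsilon/4\le UV'+U'V\le\epsilon/2$.

Each component of an element of ${\rm WF}(D)$ is consequently null or zero. By (11), the first lies in $N^-\cup\Gamma\cup\{0\}$ and the second in $N^+\cup\Gamma\cup\{0\}$. Symmetry then puts both in $\Gamma\cup\{0\}$. Translation invariance requires $k+k'=0$, so by (a) neither is zero. Together with (14), this gives

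$$
{\rm WF}(D)\subset\{(\gamma,\gamma')\in\Gamma\times\Gamma:\ k+k'=0,\ \text{both rays start at the same point of }\mathcal C\}.
\tag{19}
$$

We show next that $D$ is twice continuously differentiable near the diagonal, so that the point splitting limit exists. With brackets denoting coincidence limits and $\Phi=[D]$, it is

$$
\langle T_{\mu\nu}\rangle=T^H_{\mu\nu}+[\nabla_\mu\nabla_{\nu'}D]-\tfrac12g_{\mu\nu}[\nabla^\sigma\nabla_{\sigma'}D]+\zeta\left(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu-R_{\mu\nu}\right)\Phi .
\tag{20}
$$

The tensor $T^H_{\mu\nu}$ is obtained from $H$ and contains all the renormalization ambiguities. It is smooth and boost invariant, so it is bounded in the orthonormal frame along the coordinates $(\xi,\eta,x,y)$.

## 7. The subtracted two-point function near the horizon

Let $\vartheta(\xi)$ rise smoothly from 0 to 1 across a thin slab just below the horizon, and let $G$ be the retarded Green operator. Above the slab,

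$$
D=(G\otimes G)J,\qquad J=\Box\Box'(\vartheta\vartheta'D)=[\Box,\vartheta][\Box',\vartheta']D+\text{smooth terms}.
$$

If the slab is close enough to the horizon, we may cut $J$ off near the edge of $\mathcal O$ without changing $D$ over the centre of $\mathcal O$. This is understood below. Split $J=J_{\rm near}+J_{\rm far}$, with

$$
J_{\rm far}=\big(1-h_2(x-x')\big)[\Box,\vartheta][\Box',\vartheta']W .
$$

The compactly supported cutoff $h_2$ equals 1 on so large an interval that, outside it, $D=W$ on the slab and (15) applies. We split $D=D_{\rm near}+D_{\rm far}$ correspondingly.

**The near part.** On the support of $J_{\rm near}$, the product $(U+U')(V+V')$ lies between two positive constants. The function $a_0=\frac12\ln[(V+V')/(U+U')]$ is smooth there, and $b_a$ increases it by $a$. Take $\varrho\in C_0^\infty(\mathbb R)$ with unit integral. Then $J_0=\varrho(a_0)J_{\rm near}$ has compact support in the product of the closed wedges, and

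$$
D_{\rm near}(p,p')=\int D_0(b_ap,b_ap')\,da,\qquad D_0=(G\otimes G)J_0 .
\tag{21}
$$

Since $|U|$ and $|V|$ decrease to the future, $D_0$ also has compact support there.

*We claim that above the slab, horizon included, $D_0$ is of Hölder class $C^{2,1/2}$ near the diagonal.*

Up to a smooth term, $J_0=m\,[\Box,\vartheta][\Box',\vartheta']D$ with $m$ smooth and compactly supported. Near the slab write $1=\Pi^++\Pi^-$, where $\Pi^\pm$ are pseudodifferential operators of order zero, with kernels supported close to the diagonal and symbols vanishing near $N^\mp$. This splits $D$ into four terms.

For $(\Pi^+\otimes\Pi^+)D$ and $(\Pi^-\otimes\Pi^-)D$, (19) places the singularities on pairs of rays of the kind considered in (b). Such rays never meet again. These two terms therefore contribute a function that is smooth near the diagonal.

The other two terms are transposes of each other, so it suffices to treat $(\Pi^+\otimes\Pi^-)D$. In it $H$ contributes a smooth function, and we may replace $D$ by $W$. Expanding $m$ in a rapidly convergent Fourier series, we may also take $m$ to be a product of functions of one point each. By (5) the contribution to $D_0$ is then

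$$
\langle K(j_p),K(\tilde j_{p'})\rangle .
\tag{22}
$$

Here $j_p$ and $\tilde j_p$ are obtained from $G(p,\cdot)$ by operators of order one localized near the slab, and both have wave front sets in $N^+$. So (10) applies to both factors.

By (c), the past light cone of $p$ is an immersed smooth hypersurface, locally of the form $\Sigma(p,\cdot)=0$. The progressing wave expansion [16, 18] represents $G(p,\cdot)$ locally, modulo smooth functions, as a finite sum of integrals

$$
\int e^{i\sigma\Sigma(p,\cdot)}\mathcal A(p,\cdot,\sigma)\,d\sigma ,
$$

where $\mathcal A$ is a symbol of order 0 in $\sigma$, smooth in $p$. The source $j_p$ has the same form with order 1. Solving the transport equations along the rays gives $\psi_{j_p}$ with order 0. Hence $S_\theta\psi_{j_p}$ has order $-2$, and each derivative in $p$ raises the order by one.

By (a), the transverse gradient of $\Sigma$ does not vanish where the cone meets $\mathcal C$. The restriction to $\mathcal C$ is thus an integral of the same form and order. By (10) and Plancherel's theorem, the part of $\partial_p^iK(j_p)$ in a dyadic shell $|k|\sim\Lambda$ has norm $O(\Lambda^{i-3/2})$. That shell contributes $O(\Lambda^{N-3})$ to a derivative of (22) of total order $N$. Interpolating between $N=2$ and $N=3$, its $C^{2,1/2}$ norm is $O(\Lambda^{-1/2})$. The sum over shells converges, which proves the claim.

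Now take $p'=p$ and $x=0$. The orbit in (21) is

$$
(U,V)=(-e^{-L-a},\,-e^{-L+a}),\qquad |a|\le L+O(1).
\tag{23}
$$

Apply at most two of the derivatives $\partial_\pm,\partial_\eta,\partial_y$. The integrand is a compactly supported $C^{1/2}$ function, multiplied by $U$ if $\partial_+$ occurs and by $V$ if $\partial_-$ occurs. Every such integral is $O(L)$. If both factors occur it is $O(Le^{-2L})$. If only $U$ occurs, use $da=-dU/U$ and replace $V=e^{-2L}/U$ by zero. The error is $O(e^{-L}\int|U|^{-1/2}d|U|)=O(e^{-L})$, and what remains is independent of $L$. Thus

$$
[\partial_\pm\partial'_\pm D_{\rm near}]={\rm const}+O(e^{-L}),\qquad[\partial_+\partial'_-D_{\rm near}]=O(Le^{-2L}),
\tag{24}
$$

where the constants depend continuously on $\eta$.

**The far part.** We localize the two points separately. Let

$$
Z_{a-a'}=(G\otimes G)\left[\varrho(\kappa x)\varrho(\kappa x')\,J_{\rm far}(b_{-a}\,\cdot\,,b_{-a'}\,\cdot\,)\right],
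$$

so that

$$
D_{\rm far}(p,p')=\iint Z_{a-a'}(b_ap,b_{a'}p')\,da\,da' .
\tag{25}
$$

The functions $Z_c$ are smooth up to the horizon. They have a common compact support, and their derivatives are bounded uniformly in $c$. By (15),

$$
Z_c=\kappa^n|c|^{-n}Z_\infty+O(|c|^{-n-1}),\qquad\iint Z_\infty(b_ap,b_{a'}p')\,da\,da'=W_\infty(p,p').
\tag{26}
$$

The second identity holds because $W_\infty$ solves both wave equations and is independent of $x$ and $x'$.

Let $o$ be the point of the bifurcation surface with the same angles as $p$. On the orbits (23), $Z_\infty=Z_\infty(o,o)+O(e^{-L}\cosh a+e^{-L}\cosh a')$. Hence

$$
W_\infty(p,p)=4L^2Z_\infty(o,o)+O(L).
\tag{27}
$$

All derivatives of (25) formed from $\partial_\pm,\partial_\eta,\partial_y$ are $O(L^2)$ at coincidence. For $\partial_+\partial_+'$ the integrand carries a factor $UU'$, and $a-a'=\ln(U'/U)$ does not involve $L$. Setting $V=V'=0$ as before gives a constant plus $O(Le^{-2L})$. The same holds for $\partial_-\partial'_-$.

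For $\partial_+\partial'_-$ the integrand is $UV'\partial_U\partial_{V'}Z_{a-a'}$, where now

$$
a'-a=2L+\ln(UV').
$$

The factor $UV'$ makes large values of $|\ln(UV')|$ exponentially unimportant. We may therefore replace $Z_{a-a'}$ by $\kappa^n(2L)^{-n}Z_\infty$, with an error $O(L^{-n-1})$. After setting $V=U'=0$, the remaining integral is $\iint\partial_U\partial_{V'}Z_\infty\,dU\,dV'=Z_\infty(o,o)$. This value is given by (27) and (17).

Adding the near and far parts, we obtain

$$
[(\partial_+\partial'_++\partial_-\partial'_-)D]=C(\eta)+O(e^{-L}),\qquad
8\,[\partial_+\partial'_-D]=\frac{B(\eta)}{L^n}+O(L^{-n-1}),
\tag{28}
$$

where $C$ is continuous and

$$
B(\eta)=\frac{\kappa^n\,b(\eta)}{2\pi^4\cos^2\eta}>0 .
\tag{29}
$$

Every other coincidence limit with at most two of the derivatives $\partial_\pm,\partial_\eta,\partial_y$ is $O(L^2)$.

## 8. The stress-energy tensor near the horizon

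Near the diagonal $D$ solves both wave equations, so $\Box\Phi=2[\nabla^\sigma\nabla_{\sigma'}D]$. With primes on $\Phi$ denoting $L$ derivatives, (3) and (28) turn this into

$$
\Phi''=8[\partial_+\partial_-'D]+O(\tau^2L^2)=BL^{-n}+O(L^{-n-1}).
\tag{30}
$$

Integrating once, there is a continuous function $A(\eta)$ such that

$$
\Phi'=A+B\ln L+O(L^{-1})\quad(n=1),\qquad\Phi'=A-\frac BL+O(L^{-2})\quad(n=2).
\tag{31}
$$

We evaluate (20) in the orthonormal frame, neglecting terms that are $O(\tau)$ after multiplication by $\tau^2$. The time–time component of $\tau^2\nabla\nabla\Phi$ is $\Phi''+\Phi'$, the $xx$ component is $\Phi'$, and the angular components are negligible. Therefore

$$
\tau^2\rho=C-\zeta\Phi',\qquad\tau^2p_x=C-\zeta(\Phi'+\Phi''),\qquad\tau^2p_\eta=\tau^2p_y=(\tfrac14-\zeta)\Phi'' .
$$

Reflection symmetry in $x$ and $y$ leaves only one off-diagonal component, the energy flux along $\eta$. It contains an angular derivative and is $O(\tau^{-1}L^2)$. Inserting (30) and (31) gives our main result.

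**Theorem.** *Let $0\le q\le1$ and let $\zeta$ be any real coupling. The point-split stress-energy tensor of the "in" vacuum on (2) exists and is continuous in region I near the horizon. There are continuous functions $A(\eta)$ and $C(\eta)$, independent of $\zeta$, such that the following holds as $\tau\to0$, uniformly on compact sets of $\eta$, with $B>0$ given by (29).*

*For periodic $y$,*

$$
\tau^2\rho,\ \tau^2p_x=-\zeta B\ln L+C-\zeta A+O(L^{-1}),\qquad
\tau^2p_\eta,\ \tau^2p_y=\left(\tfrac14-\zeta\right)\frac BL+O(L^{-2}).
\tag{32}
$$

*For infinite wave fronts,*

$$
\tau^2\rho,\ \tau^2p_x=C-\zeta A+\frac{\zeta B}{L}+O(L^{-2}),\qquad
\tau^2p_\eta,\ \tau^2p_y=\left(\tfrac14-\zeta\right)\frac B{L^2}+O(L^{-3}).
\tag{33}
$$

*In both cases, for every $\eta$ and every $\zeta$ there are $c_1,c_2>0$ such that, for small $\tau$,*

$$
\frac{c_1}{\tau^4L^{2n}}\le\langle T_{\mu\nu}\rangle\langle T^{\mu\nu}\rangle\le\frac{c_2\ln^2L}{\tau^4}.
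\tag{34}
$$

For the lower bound in (34), note that the flux is negligible. If $\zeta\ne1/4$, the transverse pressures give the bound. If $\zeta=1/4$, the energy density gives it, whether or not $C-\zeta A$ vanishes.

For $q=1$ and $n=1$ we have $\kappa=1/4$, $b=1$ and $\tau\simeq2\cos\xi$. Restoring $M$ in (32) gives (1).

## 9. Conclusions

The "in" vacuum makes a scalar invariant of the stress-energy tensor diverge at every point of the Killing–Cauchy horizon, for all the spacetimes (2) and every coupling. Up to logarithms, the components grow as $\tau^{-2}$. The $\tau^{-4}$ law of [5, 7, 8] therefore holds at no fixed $\eta$. In the periodic setting of [5], $\rho+p_x\to-\infty$ for every $\zeta>0$, so the conformally coupled field violates even the null energy condition.

The divergence cannot cancel because of the long-range correlations of the vacuum. A point close to the horizon receives signals from places separated by $\Delta x\simeq2L/\kappa$. Their correlation falls only as $L^{-n}$, while their blueshifts together supply a factor $e^{2L}$.

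The discrepancy with the adiabatic calculation also has a simple explanation. Near the horizon, a separated mode with angular number $l$ has squared frequency close to $k_1^2/\kappa^2+l^2e^{-2L}$ with respect to $L$. For $k_1$ of order $\kappa$, it stops being adiabatic when $le^{-L}\sim1$, however large $l$ is. There are of order $\tau^{-2}$ such angular modes per unit area, each weighted by $\tau^{-2}$. An error of order one in their state thus produces a term of order $\tau^{-4}$.

Three questions remain open. We have not evaluated $A$ and $C$, so for infinite fronts, and for minimal coupling, the rate is fixed only within the logarithms in (34). Our estimates are not uniform as the folding singularities are approached. Finally, we have not solved the backreaction problem. As an order of magnitude, the source found here reaches the background curvature $M^{-2}$ only when $\tau$ is comparable to the Planck length $\ell_P$, whereas the quartic law gives $\tau\sim(\ell_PM)^{1/2}$.

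## Appendix A. Frequency mixing at the collision plane

We prove (10). Take a smooth partition of unity in $(u,v)$ near the closed quadrant. Write each piece of $2\alpha^{1/2}\psi_j$, and the source term in (7), as a Fourier integral over $P=(P_u,P_v,k)$. Each transform grows at most polynomially and decreases rapidly outside a cone. By (a), the partition can be chosen so that these cones satisfy, for some $c>0$:

- $P_u+P_v\ge c|P|$ for the source and for pieces away from the fronts;
- $P_u\ge c|P|$ for pieces meeting only the front $v=0$;
- $P_v\ge c|P|$ for pieces meeting only the front $u=0$;
- $P_u,P_v,|k|\ge c|P|$ for the piece containing $\mathcal C$.

Substitution in (7) gives integrals over $u,v>0$ with phase

$$
\varphi=\lambda F(u)+P_uu+\mu F(v)+P_vv .
$$

On the compact range involved, $F'\ge1$ and all derivatives of $F$ are bounded uniformly in $k$.

Outside the cones, or for $|P|\le1$, integrate by parts against $E$ alone, once in $u$ if $\lambda>1$ and once in $v$ if $\mu>1$. This gives $\langle\lambda\rangle^{-1}\langle\mu\rangle^{-1}$ at a polynomial cost in $P$, which the rapid decrease absorbs.

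In the first cone, repeated integration by parts along $\partial_u+\partial_v$ gains any power of $(\lambda+\mu+|P|)^{-1}$. In the second there is no boundary in $u$, so integration by parts in $u$ gains any power of $(\lambda+|P|)^{-1}$. One further integration in $v$ supplies $\langle\mu\rangle^{-1}$. The third cone is treated in the same way. All these terms belong to the remainder in (10).

In the last cone, by (8), the transform is multiplied by

$$
s_\theta(P)=\iint_{u,v>0}uv\,Q_1\,h(u,v)\,e^{i\varphi}\,du\,dv ,
$$

where $h$ is a cutoff equal to 1 on the support of the piece. An amplitude vanishing to order $m$ at $u=0$ gives a $u$ integral of size $O((\lambda+|k|)^{-m-1})$, by $m+1$ integrations by parts. The same holds for $v$. Hence

$$
|s_\theta|\le\frac{c'|k|^2}{(\lambda+|k|)^2(\mu+|k|)^2}\le c'|k|^{-2}e^{-2|\theta|}.
$$

A derivative in $P$ at fixed $\theta$ either lowers the degree of $Q_1$ or inserts a smooth multiple of $(1+e^\theta)u$ or $(1+e^{-\theta})v$. In each case it gains $|k|^{-1}$. So $e^{2|\theta|}s_\theta$, cut off to the cone, is a symbol of order $-2$ uniformly in $\theta$. Composing this multiplier with the localization of $2\alpha^{1/2}\psi_j$ defines $S_\theta$. All the estimates are uniform on bounded families.

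## Appendix B. The coefficient of the long-range correlations

At $k=0$, use $\sin^2u$ and $\sin^2v$ as independent variables. Since $\alpha=1-\sin^2u-\sin^2v$, equation (4) becomes the Euler–Poisson–Darboux equation with potential $1/(4\alpha^2)$, as in the classical analysis of [4]. For $j=\delta_p$, the function $g$ is $\alpha_p^{-1/2}$ times the Riemann function:

$$
g=\alpha_p^{-1/2}\,{}_2F_1\!\left(\tfrac12,\tfrac12;1;-s\right),\qquad
s=\frac{(\sin^2u_p-\sin^2u)(\sin^2v_p-\sin^2v)}{\alpha\,\alpha_p},
$$

for $u<u_p$, $v<v_p$, and $g=0$ otherwise.

The hypergeometric function is asymptotic to $\ln s/(\pi\sqrt s)$ and is bounded by a multiple of $\ln(2+s)/\sqrt s$. Let $p$ tend to the horizon at fixed $\eta$. Then $\ln s=L+O(1)$, and $\tan u_p$ and $\tan v_p$ tend to $t_1=\tan(\pi/4-\eta/2)$ and $t_2=1/t_1$. With $t=\tan z$,

$$
\frac{g_0}L\to g_*=\frac2{\pi\cos\eta},\qquad\frac{g_i}L\to\frac{g_*\,t_i}{\sqrt{t_i^2-t^2}}\quad(0<t<t_i).
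$$

The bound just quoted makes the second limit hold in $L^1$. For a smooth function $h(t)$ it follows that

$$
-\frac1L\int\dot g_i\,h\,dz\to g_*\left[h(0)+\int_0^{t_i}\frac{t_i\,h'(t)\,dt}{\sqrt{t_i^2-t^2}}\right]
=g_*\int_0^{\pi/2}(th)'(t_i\sin\omega)\,\sin\omega\,d\omega .
\tag{B.1}
$$

The last equality can be checked on powers of $t$, and it extends by $C^1$ approximation.

For $n=1$, (16) gives $W_\infty/L^2\to g_*^2/8\pi^2$, which is (17) with $b=1$. For $n=2$, apply (B.1) in both variables of (16). Writing $R(t,t')=(\bar f/\bar t\,)^{1/2}$, we obtain (17) with

$$
\begin{aligned}
b(\eta)&=\beta(t_1)+\beta(t_2)-1,\\
\beta(T)&=\int_0^{\pi/2}\!\!\int_0^{\pi/2}\big(\partial_t\partial_{t'}(tt'R)\big)(T\sin\omega,T\sin\omega')\,\sin\omega\sin\omega'\,d\omega\,d\omega' .
\end{aligned}
\tag{B.2}
$$

If $q=0$, then $R=1$ and $b=1$.

## Appendix C. Positivity of the coefficient

To prove $b\ge1$ it suffices to show that $\partial_t\partial_{t'}(tt'R)\ge1$ for $t,t'\geq0$. We have $R^2=m$, where

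$$
m(t,t')=\int_0^1h(t_c)\,dc,\qquad t_c=ct+(1-c)t',\qquad h(t)=(1+qs)^4,\quad s=\frac t{\sqrt{1+t^2}} .
$$

For $0\le q\le1$, direct differentiation gives

$$
0\le\frac{th'}h=\frac{4qs(1-s^2)}{1+qs}\le4s(1-s)\le1,\qquad th''\ge-3h' .
$$

Set $\nu=(t\,m_{,t}+t'm_{,t'})/m$. Since $\nu m=\int_0^1t_c\,h'(t_c)\,dc$, we have $0\le\nu\le1$. The inequality between the arithmetic and geometric means gives

$$
tt'm_{,t}m_{,t'}\le\tfrac14\nu^2m^2,\qquad c(1-c)\,tt'\le\tfrac14t_c^2 .
$$

The second of these, with $th''\ge-3h'$, implies

$$
tt'm_{,tt'}=\int_0^1c(1-c)\,tt'\,h''(t_c)\,dc\ge-\tfrac34\nu m .
$$

Therefore

$$
\partial_t\partial_{t'}(tt'\sqrt m)=\sqrt m\left[1+\frac\nu2+\frac{tt'm_{,tt'}}{2m}-\frac{tt'm_{,t}m_{,t'}}{4m^2}\right]\ge\sqrt m\left[1+\frac\nu8-\frac{\nu^2}{16}\right]\ge1 .
$$
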